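\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{A Superlogarithmic Deficit in Euclidean View-Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the squared critical radius in the $n$-dimensional
view-obstruction problem for balls, and let $E_n=n/12-\Delta_n$. The known
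bounds are $\log n\ll E_n\ll\log^3n$. We prove that
\[
 E_n\gg\frac{(\log n)^{4/3}}{(\log\log n)^{5/3}}.
\]
The same lower bound follows for the minimal weight of a theta block, and
for the size of the negative minimum of a sum of $n$ cosines whose integer
frequencies may repeat. A determinant inequality represents a hypothetical
counterexample as a quotient of polynomials with exponents in a small
generalized progression. A rigidity theorem for integer recurrences modulo
a prime then excludes it. The exact order of $E_n$ is not determined.
\end{abstract}

\section{Introduction}
\subsection{The geometric question}
Place a ball of radius $r$ at each point of $(1/2,\ldots,1/2)+\Z^n$, and
look from the origin in a direction with positive coordinates. Let $r_n$ be
the infimum of the radii for which no such line of sight escapes, and write
$\Delta_n=r_n^2$. Only integer directions matter
\cite[Proposition~2.1]{TZ}: with $\T=\R/\Z$,
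\[
 \Delta_n=\sup_{v\in\Z_{>0}^n}\ \min_{t\in\T}\ \sum_{i=1}^n(\{v_it\}-1/2)^2 .
\]
The speeds $v_i$ need not be distinct. Each summand has mean $1/12$.
After subtracting it, we are led to
\[
 \beta(t)=(\{t\}-1/2)^2-1/12,\qquad G_v(t)=\sum_{i=1}^n\beta(v_it),
 \qquad e(v)=-\min_{\T}G_v .
\]
The \emph{deficit} is
\[
 E_n=\frac n{12}-\Delta_n=\inf_{v\in\Z_{>0}^n}e(v).
\]
We are concerned with its growth as $n\to\infty$.

\subsection{Historical and analytic context}
View-obstruction problems were introduced by Cusick \cite{Cusick}. The
constant $\Delta_n$ has now been computed for $n\le16$. Dimensions six and
seven are due to Kahlon \cite{Kahlon1}, eight to ten to Tan and Zhang
\cite{TZ}, and eleven to sixteen again to Kahlon \cite{Kahlon2}. In general
dimension, the best bounds have been
\begin{equation}\label{eq:known}
 \log(n+1)\ll E_n\ll\log^3(n+1).
\end{equation}
Gritsenko, Skoruppa and Zagier \cite[Theorem~5.3]{GSZ} obtained them for
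the minimal weight $\operatorname{wt}(n)$ of a theta block. Tan and Zhang
\cite[Theorem~1.2]{TZ} put them in the form \eqref{eq:known}, using
$\operatorname{wt}(n)=6E_n$.

The upper bound rests on a construction of Belov and Konyagin \cite{BK}.
The lower bound comes from Littlewood's $L^1$ conjecture, proved by
Konyagin \cite{Konyagin} and by McGehee, Pigno and Smith \cite{MPS}.
Because the Dirichlet kernel has logarithmic $L^1$ norm, that inequality
cannot give more; see \cite[Section~7.5]{TZ}.

The same barrier appears in Chowla's cosine problem when frequencies may
repeat. For distinct frequencies, polynomial bounds were found by Bedert
\cite{Bedert} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}; see
also \cite{Shankar}. Bedert treats coefficients from any fixed finite set,
but the example in \cite{BK} shows that no polynomial bound survives for
arbitrary multiplicities. When the multiplicity is a nonincreasing function
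of the frequency, \cite{BK} gives a lower bound of order
$\log^2n/\log\log n$. For arbitrary multiplicities we know of no earlier
bound beyond $\log n$.

The closest work in method concerns the inverse Littlewood problem, studied
by Bloom and Green \cite{BG} and resolved in a recent preprint of Alsalem
\cite{Alsalem}. Alsalem's theorem describes sets whose $L^1$ norm is at
most a fixed multiple of the logarithm of their size. It too selects a good
level of the exponential sum and attaches an outer function to that level.
Here the norm may exceed the logarithm by a power, and we do not use that
theorem.

\subsection{Main results}
\begin{theorem}[Lower bound for the deficit]\label{thm:main}
There is an absolute constant $c>0$ such that, for every $n\ge3$,
\[
 E_n\ge c\,\frac{(\log n)^{4/3}}{(\log\log n)^{5/3}} .
\]
In particular, the lower bound in \eqref{eq:known} is not the true order
of $E_n$.
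\end{theorem}

\begin{corollary}[Cosine sums and theta blocks]\label{cor:cos}
Let $n\ge3$, and let $v_1,\ldots,v_n$ be positive integers, not necessarily
distinct. With the same constant $c$,
\[
 \min_{t\in\T}\sum_{i=1}^n\cos2\pi v_it\le
 -6c\,\frac{(\log n)^{4/3}}{(\log\log n)^{5/3}},
 \qquad
 \operatorname{wt}(n)\ge6c\,\frac{(\log n)^{4/3}}{(\log\log n)^{5/3}} .
\]
\end{corollary}

\subsection{Proof strategy}
Suppose that $e(v)$ is about $\rho\log n$, and ignore powers of
$\log\log n$. The argument has three steps.

Section~\ref{sec:reduce} keeps only the speeds divisible by a suitable
prime. Apart from a constant term, the resulting cosine sum $f$ has
typical size at most $\rho$.

Section~\ref{sec:rational} uses the integrality of its coefficients to find
an identity $Qf=P$. The exponents of $P$ and $Q$ lie in a generalized
progression of rank $\rho^2$ whose sides have logarithm $\rho$. This is a
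quantitative relative of Cantor's theorem \cite{Cantor} that an integer
power series of bounded characteristic is rational. We borrow the use of
outer functions from \cite{MPS}, the evaluation of determinants at orders
of vanishing from transcendence theory (see \cite{Bost}), and the Riesz
product bound for the rank from Rudin \cite{Rudin} and Chang \cite{Chang}.

Modulo a large prime, a proportion $\exp(-\rho^3)$ of all dilations
compresses this progression into a short interval. The identity then
becomes a short linear recurrence. Section~\ref{sec:rigid} shows, using
the one-sided bound $G_v\ge-e(v)$, that such a dilation compresses all the
speeds as well. Each of these dilations gives a point where $f$ is very
large, and comparison with the mean of $|f|$ yields $\rho^3\gg\log n$.

The only deep external input is Dobrowolski's bound for the Mahler
measure. No machine computation is involved.

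Throughout, $\chi(t)=e^{2\pi it}$, and $\norm t$ is the distance from $t$
to $\Z$. Implied constants are absolute. We identify Laurent polynomials
with trigonometric polynomials through $z=\chi(t)$, and call the set of
exponents the \emph{spectrum}.

\section{Fourier reductions and restriction to a subgroup}\label{sec:reduce}
For $v\in\Z_{>0}^n$ put
\[
 a_v(m)=\#\{i:v_i=|m|\},\qquad
 f_v(t)=\sum_{m\in\Z}a_v(m)\chi(mt)=2\sum_{i=1}^n\cos2\pi v_it .
\]

\subsection{A nonnegative majorant}
The Fourier series of $\beta$ and M\"obius inversion give, as in
\cite[Section~7.2]{TZ},
\begin{equation}\label{eq:fourier}
 G_v(t)=\frac1{2\pi^2}\sum_{k\ge1}\frac{f_v(kt)}{k^2},\qquad
 f_v(t)=2\pi^2\sum_{k\ge1}\frac{\mu(k)}{k^2}G_v(kt).
\end{equation}
Let $\tau$ be the divisor function.

\begin{lemma}\label{lem:major}
For every $t\in\T$,
\[
 |f_v(t)|\le65e(v)+\sum_{k\ge1}\frac{\tau(k)}{k^2}f_v(kt).
\]
In particular, $1\le\norm{f_v}_1\le65e(v)$.
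\end{lemma}
\begin{proof}
Insert $|G_v|\le G_v+2e(v)$ into the second formula of \eqref{eq:fourier},
and then apply the first. The constant that arises is
$4\pi^2\zeta(2)<65$. Integration gives the upper bound for the norm. The
lower bound holds because $f_v$ has a nonzero integer Fourier coefficient.
\end{proof}

In the rest of this section, $n$ is sufficiently large and
$L=\lceil\log n\rceil$. We assume $e(v)\le L^{3/2}$ and write
$K=65e(v)\le L^2$.

\subsection{Bounding the speeds}
\begin{lemma}\label{lem:size}
There is $v'\in\Z_{>0}^n$ with $e(v')\le e(v)+1$ and
$\max_iv_i'\le\exp(L^7)$.
\end{lemma}
\begin{proof}
Choose a maximal set of speeds $\lambda_1,\ldots,\lambda_d$ having no
nontrivial relation with coefficients in $\{0,\pm1\}$. Then
$v_i=c_i\cdot\lambda$ with $c_i\in\{0,\pm1\}^d$. Put
$S(t)=\sum_j\cos2\pi\lambda_jt$. The inequality
$e^{u\cos x}\le\cosh u+\sinh u\cos x$ gives
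$\int e^{uS}\le(\cosh u)^d$. Hence $|S|>y$ on a set of measure at most
$2e^{-y^2/2d}$. With $y^2=2d\log8n$ we obtain
\[
 d\le\int f_vS\le Ky+d/2,\qquad\text{so}\qquad d\le8K^2\log8n\le9L^5 .
\]

Let $B=n^3$, and let $V\subseteq\R^d$ be the orthogonal complement of the
set of $c\in\Z^d$ with $|c|_\infty\le B$ and $c\cdot\lambda=0$. By Cramer's
rule, $V$ has a basis of integer vectors with entries at most $(dB)^d$ in
absolute value. The polynomial $x\mapsto\prod_i(c_i\cdot x)$ has degree $n$
and does not vanish at $\lambda\in V$. It is therefore nonzero at some
combination $\lambda'$ of the basis with coefficients in
$\{0,\ldots,n\}$. Put $v_i'=|c_i\cdot\lambda'|$. Then
$1\le v_i'\le d^2n(dB)^d\le\exp(L^7)$.

Fix $t'\in\T$. The Fourier coefficients of $\cos^{2B}\pi x$ are
nonnegative, and the central one is at least $1/(2B+1)$. Since
$\lambda'\in V$, expansion gives
\[
 \int_\T\prod_{j=1}^d\cos^{2B}\pi(\lambda_jt-\lambda_j't')\,dt\ge(2B+1)^{-d}.
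\]
For some $t$, every factor is thus at least $(2B+1)^{-d}$. As
$|\cos\pi x|\le e^{-\norm x^2}$, this forces
$\norm{\lambda_jt-\lambda_j't'}\le1/(nd)$ for all $j$. The function $\beta$
is even and $1$-Lipschitz, so $G_{v'}(t')\ge G_v(t)-1$.
\end{proof}

\subsection{The speeds divisible by a prime}
\begin{lemma}\label{lem:thin}
Suppose also that $\max_iv_i\le\exp(L^7)$, and put $\Lambda=L^{16}$. There
are an integer $c$ and a vector $w\in\Z_{>0}^{n'}$ such that
$n^{1/5}\le n'\le n$, $\max_iw_i\le\exp(L^7)$, $e(w)\le e(v)+1$ and
\[
 \Lambda\int_\T\log\Bigl(1+\frac{|f_w-c|}\Lambda\Bigr)
 \ll1+\frac{e(v)\log L}{L}.
\]
\end{lemma}
\begin{proof}
Write $f=f_v$, $D=\max_iv_i$ and $R=L^{30}$. There are $\gg L/\log L$
numbers $H\in[n^{1/2},n^{3/4}]$ for which the intervals $(H/R,HR)$ are
disjoint. Since $\int_0^\infty|\{|f|>y\}|\,dy\le K$, one of them satisfies
\[
 \int_{H/R}^{HR}|\{|f|>y\}|\,dy\ll K(\log L)/L .
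\]
Let $f_{[y]}=\max(-y,\min(f,y))$, and split $f$ into
\[
 f_1=f_{[H/R]},\qquad f_2=f_{[HR]}-f_1,\qquad f_3=f-f_{[HR]} .
\]
Then $\norm{f_1}_2^2\le KH/R$, $\norm{f_2}_1\ll K(\log L)/L$ and
$\norm{f_3}_1\le K$. Also $f_3$ vanishes outside a set of measure at most
$K/(HR)$.

The Lipschitz constant of $f_1$ is at most $4\pi nD$, so
$\sum_{|m|>2nD}|\widehat{f_1}(m)|^2\le1$. A nonzero integer with
$|m|\le2nD$ has at most $2L^7$ prime factors, while $[H,2H]$ contains
$\gg H/L$ primes. By averaging, some prime $h\in[H,2H]$ has
\[
 \sum_{m\ne0}|\widehat{f_1}(hm)|^2\le1+O(L^8K/R)\le2 .
\]

For a function $\phi$ on $\T$, put
$\phi^h(t)=h^{-1}\sum_{j=0}^{h-1}\phi((t+j)/h)$. Its Fourier coefficients
are $\widehat\phi(hm)$. This operation does not increase the $L^1$ norm,
and it multiplies the measure of the support by at most $h$. Moreover
$f^h=f_w$, where $w$ lists the integers $v_i/h$ with $h\mid v_i$. Let $c$
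be an integer nearest to $\widehat{f_1}(0)$. Using
$\log(1+x+y)\le x+\sqrt y$ and Cauchy--Schwarz, we find
\[
 \Lambda\int\log\Bigl(1+\frac{|f_w-c|}\Lambda\Bigr)
 \le\norm{f_1^h-c}_1+\norm{f_2^h}_1+\sqrt\Lambda\int|f_3^h|^{1/2}
 \le2+\norm{f_2}_1+\Bigl(\frac{2\Lambda K^2}R\Bigr)^{1/2}.
\]
This is the asserted estimate.

Finally, the relation $\sum_{j=0}^{h-1}\beta(x+j/h)=\beta(hx)/h$ gives
\[
 G_v^h(t)=G_w(t)+h^{-2}\sum_{h\nmid v_i}\beta(v_it).
\]
The last term is at most $1/6$ in absolute value, so $e(w)\le e(v)+1$. At
$t=0$ we have $G_v^h(0)\ge n/(6h)-e(v)$ and $G_w(0)=n'/6$. Hence
$n'\ge n/h-6e(v)-1\ge n^{1/5}$.
\end{proof}

\section{Outer functions and a rational representation}\label{sec:rational}
A \emph{box} of rank $d$ is a set
\[
 B=\{x_1q_1+\cdots+x_dq_d:x_j\in\Z,\ |x_j|\le N_j\},
\]
with integer generators $q_j$ and integer sides $N_j\ge0$. Representations
need not be unique. The box $NB$ has its sides multiplied by $N$. It is
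covered by $N^d$ translates of $B$.

\begin{proposition}\label{prop:rational}
Let $L$ be a sufficiently large integer, $\Lambda=L^{16}$,
$1\le\rho\le L$ and $D\ge1$. Let $f$ be an integer Laurent polynomial with
spectrum in $[-D,D]$, and suppose that
\begin{equation}\label{eq:mass}
 \Lambda\int_\T\log(1+|f|/\Lambda)\le\rho .
\end{equation}
Then $Qf=P$ for integer Laurent polynomials $P$ and $Q\ne0$ whose spectra
lie in one box. This box has rank $O(\rho^2\log L)$ and sides at most
$L^{O(\rho)}$. Its elements are at most $DL^{O(\rho)}$ in absolute value.
\end{proposition}

We keep these hypotheses for the whole section. Let $O$ be the outer
function with $|O|=(1+|f|/\Lambda)^{-1}$ on the circle and $O(0)>0$, and
put $g=fO$. From \eqref{eq:mass} and $y/(1+y)\le\log(1+y)$ we obtain
\begin{equation}\label{eq:outer}
 O(0)\ge e^{-\rho/\Lambda},\qquad
 \norm{1-O}_2^2\le2-2O(0)\le\frac{2\rho}\Lambda,\qquad
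 |g|\le\Lambda,\qquad\norm g_1\le\rho .
\end{equation}
A \emph{relation on $(X,Y)$} is an identity $Qf=P$ between integer Laurent
polynomials in which $Q\ne0$ has spectrum in $X$ and $P$ has spectrum in
$Y$.

For a finite nonempty set $X\subset\Z$ and an orthogonal projection $\Pi$
of $\C^X$, write
\[
 \xi(t)=(\chi(-xt))_{x\in X},\qquad \kappa(t)=|\Pi\xi(t)|^2/|X|\le1 .
\]
The trace and Hilbert--Schmidt norms are $\norm\cdot_\tr$ and
$\norm\cdot_\HS$.

\subsection{A determinant inequality}
\begin{lemma}\label{lem:det}
Suppose that $|Y|\le L^5|X|$, that $\dim\ker\Pi\le|X|/L$, and that there is
no relation on $(X,Y)$. Then there is a set $Z\subseteq X+[-D,D]$,
disjoint from $Y$ and with $|Z|=|X|$, having the following property. For
$j\in Z$ there are trigonometric polynomials $\phi_j$, with spectrum in
$X-j$, such that
\[
 \norm{\phi_j}_2\le1,\qquad \sum_{j\in Z}|\phi_j|^2\le|X|\kappa,\qquad
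 \sum_{j\in Z}\re\int g\phi_j\ge\frac{|X|}2 .
\]
\end{lemma}
\begin{proof}
The polynomials $z^y$ $(y\in Y)$ and $z^xf$ $(x\in X)$ are linearly
independent. Let $V$ be their complex span. The lowest exponents of the
nonzero elements of $V$ form a set of size $\dim V$ that contains $Y$.
Write this set as a disjoint union $Y\cup Z$.

Consider the coefficients at $Y\cup Z$ of the elements of $V$. In an
echelon basis they form a triangular matrix with nonzero diagonal.
Multiplying the basis by $O$ keeps the matrix triangular, and multiplies
each diagonal entry by $O(0)$. In the original basis the determinant is a
nonzero integer. Therefore the matrix $\mathcal M$ of the coefficients at
$Y\cup Z$ of the functions $z^yO$ and $z^xg$ satisfies
\begin{equation}\label{eq:detlow}
 |\det\mathcal M|\ge O(0)^{|X|+|Y|}\ge e^{-|X|/L}.
\end{equation}

Let $A$ consist of the columns indexed by $Y$. Write the remaining columns
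as $\binom GS$, where the rows of $G$ are indexed by $Y$ and those of $S$
by $Z$. Let $\iota$ be the inclusion of $\C^Y$ in $\C^{Y\cup Z}$. Column
operations give $\det\mathcal M=\det(A\mid N)$, where
\[
 N=\binom GS-AG=\binom0S+(\iota-A)G .
\]
By \eqref{eq:outer}, the operator norms satisfy $\norm A\le1$ and
$\norm N\le2\Lambda$, and
\[
 \norm{\iota-A}_\HS^2\le2\rho|Y|/\Lambda\le2L^{-10}|X| .
\]
The matrix $G=(\widehat g(y-x))$ is an integral of rank-one matrices, so
$\norm G_\tr\le\rho\sqrt{|X||Y|}\le L^{7/2}|X|$. At most $|X|/L$ of its
singular values exceed $L^{9/2}$. Thus there is an orthogonal projection
$\Pi'\le\Pi$ of rank $r\ge(1-2/L)|X|$ with $\norm{G\Pi'}\le L^{9/2}$. It
follows that
\[
 \norm{(\iota-A)G\Pi'}_\tr\le\sqrt{|X|}\,\norm{(\iota-A)G\Pi'}_\HS
 \le\sqrt{2/L}\,|X| .
\]

Choose an orthonormal basis of $\C^X$ that includes right singular vectors
of $N$ restricted to the range of $\Pi'$. Hadamard's inequality and the
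arithmetic--geometric mean inequality give
\[
 |\det\mathcal M|\le(2\Lambda)^{|X|-r}\bigl(\norm{N\Pi'}_\tr/r\bigr)^r .
\]
With \eqref{eq:detlow}, this yields $\norm{N\Pi'}_\tr\ge(1-o(1))|X|$ as
$L\to\infty$. Hence $\norm{S\Pi}_\tr\ge\norm{S\Pi'}_\tr\ge|X|/2$.

Take a unitary matrix $U$, indexed by $X\times Z$, with
$\tr(S\Pi U)=\norm{S\Pi}_\tr$. Put
\[
 \phi_j(t)=\sum_{x\in X}(\Pi U)_{x,j}\,\chi((x-j)t).
\]
Then $\norm{\phi_j}_2\le1$, $\int g\phi_j=(S\Pi U)_{j,j}$ and
$\sum_j|\phi_j(t)|^2=|\Pi\xi(t)|^2$.
\end{proof}

\subsection{Projecting away a small set}
\begin{lemma}\label{lem:proj}
Let $\Phi$ be a trigonometric polynomial with spectrum in a box $B$, such
that $0\le\Phi\le\Lambda$ and $\int\Phi\le1/(2L)$. If
$|X+B|\le(1+\Lambda^{-3})|X|$, then there is a projection $\Pi$ with
$\dim\ker\Pi\le|X|/L$ such that $\kappa\le4/\Lambda$ wherever $\Phi\ge1$.
\end{lemma}
\begin{proof}
The matrix $\mathcal T=(\widehat\Phi(x-x'))_{x,x'\in X}$ is positive
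semidefinite, with trace at most $|X|/(2L)$. Let $\Pi$ be its spectral
projection for $[0,1/2]$. The kernel has the required dimension.

For $x\in X$ we have
$\sum_{x'\in X+B}\widehat\Phi(x-x')\chi(-x't)=\Phi(t)\chi(-xt)$.
Convolution with $\widehat\Phi$ has norm at most $\Lambda$ on
$\ell^2(\Z)$, so
\[
 |(\mathcal T-\Phi(t))\xi(t)|^2\le\Lambda^2\,|(X+B)\setminus X|\le|X|/\Lambda .
\]
If $\Phi(t)\ge1$, the left side is at least $|\Pi\xi(t)|^2/4$.
\end{proof}

\subsection{Construction of the box}
\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Put $k=\lceil600\rho^2\log\Lambda\rceil\le L^3$. We describe a random
procedure and show that it finds a relation with positive probability.

\emph{The procedure.} It runs in rounds. A round starts with a box $B$ of
rank at most $k$ and a polynomial $\Phi$ as in Lemma~\ref{lem:proj}. At
the outset, $B=\{0\}$ and $\Phi=0$. There is a positive integer
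$N\le\Lambda^4$ with
\[
 |(N+1)B|\le(1+\Lambda^{-3})|NB|,
\]
since otherwise $2^\Lambda\le(\Lambda^4+1)^k$. Put $X=NB$, and take $\Pi$
from Lemma~\ref{lem:proj}. Set $Y=\varnothing$ and $W=X$, and repeat the
following step.

If there is a relation on $(X,Y)$, stop. Otherwise take $Z$ and the
$\phi_j$ from Lemma~\ref{lem:det}. Call $j\in Z$ \emph{near} if $j\in W+X$,
and \emph{far} otherwise.
\begin{enumerate}
\item[(A)] If the sum of $\re\int g\phi_j$ over the near indices is at
least $|X|/4$, add all the near indices to $Y$.
\item[(B)] Otherwise choose $j\in Z$ uniformly at random. If $j$ is far,
record the function $\psi=\phi_j$ and replace $W$ by the box
$W+2X+\{-j,0,j\}$, which has one more generator. If $j$ is near, record
$\psi=0$.
\end{enumerate}
We abandon the procedure after the $k$th step of type (B), counted over
all rounds. A round is completed after $L^5$ steps of type (A), so
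$|Y|\le L^5|X|$ always holds. At the end of a round put
\[
 \phi=\frac1{L^5|X|}\sum_{j\in Y}\phi_j ,
\]
where $\phi_j$ comes from the step at which $j$ entered $Y$. Since
$X\subseteq W$ and $Y\subseteq2W$, the spectrum of $|\phi|^2$ lies in $6W$.
The next round starts with the box $6W$ and the polynomial
$\Phi+64\rho^2|\phi|^2$.

\emph{The number of rounds.} We have $\re\int g\phi\ge1/4$.
Cauchy--Schwarz, applied within each step, gives
$|\phi|\le\sqrt\kappa\le1$. Any frequency occurs in at most $|X|$ of the
$\phi_j$, so
\[
 \norm\phi_2^2\le\frac{|X||Y|}{L^{10}|X|^2}\le L^{-5}.
\]
The set $\{|\phi|>1/(8\rho)\}$ contributes at least $1/8$ to $\int|g|$,
because $\norm g_1\le\rho$. By Lemma~\ref{lem:proj}, it is disjoint from
$\{\Phi\ge1\}$. The new $\Phi$ is at least $1$ on both sets. Each
completed round therefore increases $\int_{\Phi\ge1}|g|$ by at least $1/8$,
and at most $8\rho$ rounds are completed. In particular,
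\[
 \Phi\le512\rho^3\le\Lambda,\qquad
 \int\Phi\le512\rho^3L^{-5}\le1/(2L),
\]
so the hypotheses on $\Phi$ persist.

\emph{The size of the box.} The rank never exceeds $k$. New generators
have side $1$ and absolute value at most $D+\max X$. In passing from $B$
to $6W$, each of the quantities $1+\max_jN_j$ and $D+\max B$ is thus
multiplied by at most $\Lambda^5$. If the procedure stops with a relation,
then $2W$ is a box as required.

\emph{The number of steps of type (B).} Suppose that no outcome gives a
relation. The number of steps of type (A) is bounded, so every outcome
records $k$ functions $\psi_1,\ldots,\psi_k$. Conditionally on the past,
\begin{equation}\label{eq:cond}
 \E\,\re\int g\psi_i\ge\frac14,\qquad \E|\psi_i(t)|^2\le1\quad(t\in\T).
\end{equation}
Put $\varepsilon=\sqrt{(\log\Lambda)/k}$. For $\omega\in\{\pm1,\pm i\}$,
consider the positive function
\[
 \mathcal P_\omega=\prod_{l=1}^k
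 \bigl(1+\varepsilon\re(\omega\psi_l)+\varepsilon^2|\psi_l|^2\bigr).
\]
The box $W$ only grows, also between rounds. By construction it contains
the spectrum of the product of the factors recorded so far. If $j$ is far,
then $X-j$ is disjoint from $W$, so $\phi_j$ and its conjugate are
orthogonal to that product. Induction and \eqref{eq:cond} give
$\E\int\mathcal P_\omega\le(1+\varepsilon^2)^k\le\Lambda$.

Let $\Sigma=\sum_l\psi_l$. We use the inequalities
$1+x+x^2\ge e^{x-x^2}$ for real $x$, and
$\log y\le2\log\Lambda+y/\Lambda^2$ for $y>0$. Since
$|\Sigma|\le\sqrt2\max_\omega\re(\omega\Sigma)$, they give
\[
 \frac{\varepsilon|\Sigma|}{\sqrt2}\le
 \varepsilon^2\sum_l|\psi_l|^2+2\log\Lambda
 +\Lambda^{-2}\sum_\omega\mathcal P_\omega .
\]
Multiply by $|g|$, integrate and take expectations. By \eqref{eq:outer} and
\eqref{eq:cond},
\[
 \frac{\varepsilon k}{4\sqrt2}\le3\rho\log\Lambda+4\le4\rho\log\Lambda .
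\]
Thus $k\le512\rho^2\log\Lambda$, contrary to the choice of $k$.
\end{proof}

\section{Integer recurrences modulo a prime}\label{sec:rigid}
This section uses the pointwise inequality of Lemma~\ref{lem:major},
rather than only the $L^1$ bound that follows from it. For a prime $p$,
let $\E_x$ be the average over $x\in p^{-1}\Z/\Z$. Functions on $\Z/p\Z$
are also regarded as periodic functions on $\Z$.

\begin{proposition}\label{prop:rigid}
Let $T$ be a sufficiently large integer, $\eta=T^{-300}$, and $p\le e^T$ a
prime. Let $a:\Z/p\Z\to\Z$ be even, with $a(0)=0$ and
$\sum_m|a(m)|\le p/2$. Suppose that $f(x)=\sum_ma(m)\chi(mx)$ satisfies
\begin{equation}\label{eq:Psi}
 |f(x)|\le\Psi(x):=K+\sum_{p\nmid k}\frac{\tau(k)}{k^2}f(kx)
 \qquad(x\in p^{-1}\Z/\Z)
\end{equation}
for some $K\le T$. Suppose also that a nonzero function $Q:\Z/p\Z\to\Z$ and
the convolution $Q*a$ are both supported in $[-\eta p,\eta p]$ modulo $p$.
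Then $a$ is supported in $[-2\eta p,2\eta p]$ modulo $p$.
\end{proposition}

The proof occupies the rest of the section. Note that
$\E_x|f|\le\E_x\Psi=K$ and $a(m)=\E_xf(x)\chi(mx)$.

On the interval $I=(2\eta p,p-2\eta p)$, the function $a$ agrees with a
sequence $u:\Z\to\mathbb Q$ that satisfies $Q*u=0$ everywhere. Let
$R=\sum_jR_jz^j\in\Z[z]$ be a primitive polynomial of least degree with
$\sum_jR_ju(m+j)=0$ for all $m$. Then $R(0)\ne0$ and
$s=\deg R\le2\eta p$. We must show that $u=0$.

Assume instead that $s\ge1$, so that $p\ge T^{300}/2$. Put
$m_0=\lceil p/4\rceil$. By the minimality of $R$, the integer matrix
\[
 \mathcal H=(u(m_0+i+j))_{0\le i,j<s}
\]
is nonsingular. We shall contradict $|\det\mathcal H|\ge1$.

\subsection{The characteristic roots}
Write $M(R)=\exp\int_\T\log|R|$ for the Mahler measure. Dobrowolski's
theorem \cite{Dobrowolski} implies that an irreducible integer polynomial
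of degree $N\ge1$ has $\log M\gg(\log3N)^{-3}$, unless it is $\pm z$ or,
up to sign, cyclotomic.

\begin{lemma}\label{lem:cyclo}
Up to sign, $R$ is a product of cyclotomic polynomials.
\end{lemma}
\begin{proof}
Let $p'=\lfloor p/2\rfloor$. The integer matrix $(u(m_0+i+j))$, with
$0\le i<s$ and $0\le j<p'$, has rank $s$ and rows of length at most $p$.
A primitive sublattice of $\Z^{p'}$ has the same covolume as its orthogonal
lattice. Hence the integer kernel of this matrix has covolume at most
$p^s$.

By a dimension count and Gauss's lemma, the coefficient vectors of $z^jR$,
$0\le j<p'-s$, form a basis of that kernel. Their Gram matrix depends only
on $|R|$ on the circle. Replace $R$ by a polynomial with the same modulus
and constant term $M(R)$. The vectors are then in echelon form, so the
covolume is at least $M(R)^{p'-s}$. Thus $\log M(R)\le5\eta T$. A
noncyclotomic irreducible factor would give $\log M(R)\gg T^{-3}$.
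\end{proof}

Let $\Theta\subset\mathbb Q/\Z$ be the set of $\theta$ with
$R(\chi(\theta))=0$, and let $k_\theta$ be the multiplicity. Then
\[
 u(m)=\sum_{\theta\in\Theta}u_\theta(m)\chi(m\theta),
\]
where $u_\theta$ is a polynomial with leading term
$c_\theta m^{k_\theta-1}$ and $c_\theta\ne0$. Since $a$ vanishes somewhere
on $I$, the sequence $u$ is not constant. In particular,
$R\ne\pm(z-1)$.

\subsection{Isolating a positive proportion of the roots}
Give $\theta\in\Theta$ the weight $k_\theta/s$, so that the total weight is
$1$. Put
\[
 \Psi_0(x)=K+\sum_{k\le T^{40}}\frac{\tau(k)}{k^2}f(kx),\qquad
 R^*(z)=\prod_{k\le T^{40}}R(z^k).
\]
Then $\E_x|\Psi-\Psi_0|\ll T^{-19}$. Up to sign, $R^*$ is a product of
cyclotomic polynomials, and its degree is at most $T^{80}s$. Let
$N_\theta$ be the multiplicity of $\chi(\theta)$ in $R^*$. Because
$r/\varphi(r)\ll\log\log3r$, the order $r$ of any root of $R^*$ satisfies
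$r\le T\varphi(r)<p$.

\begin{lemma}\label{lem:good}
Put $D=T^{84}s$. There is a subset of $\Theta$ of weight at least $1/3$,
whose elements we call \emph{good}, with the following properties. For each
good $\theta$ there is a trigonometric polynomial $\kappa_\theta$ of degree
at most $3D$, with values in $[0,1]$, such that:
\begin{enumerate}
\item[(i)] $\kappa_\theta(\theta)=1$, and $\kappa_\theta$ vanishes to order
at least $N_{\theta'}$ at every $\theta'\ne\theta$;
\item[(ii)] $\E_x\kappa_\theta\Psi\le T^2k_\theta/s$ and
$\E_x\kappa_\theta|\Psi-\Psi_0|\le T^{-18}k_\theta/s$;
\item[(iii)] if $k_\theta=1$, then $N_\theta\le T^{81}$ and
$\norm{p\theta}\ge T^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_\theta=\sum_{\theta'\ne\theta}N_{\theta'}/\norm{\theta-\theta'}$.
Differences of fractions with denominators $r,r'<p$ are multiples of
$1/\operatorname{lcm}(r,r')$, and each occurs at most $\gcd(r,r')$ times.
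The sum of $\norm{\theta-\theta'}^{-1}$ over such pairs with
$\theta\ne\theta'$ is therefore $O(Trr')$. Summing over the orders, with
multiplicity, gives
\[
 \sum_{\theta\in\Theta}k_\theta D_\theta\ll T\cdot Ts\cdot T^{81}s .
\]
We discard the roots with $D_\theta>D$. Their weight is $O(1/T)$.

Fix a remaining $\theta$, and let $\theta'\ne\theta$ and
$y=\norm{\theta-\theta'}$. Choose an odd integer $j\in[1/(2y),2/y]$, and
put $\alpha=\sin(\pi/(2j))/\sin\pi y\le1$. The function
\[
 \phi_{\theta'}(x)=\sin^2\bigl(j\arcsin(\alpha\sin\pi(x-\theta'))\bigr)
\]
is the square of a Chebyshev polynomial in $\alpha\sin\pi(x-\theta')$. It
is thus a trigonometric polynomial of degree at most $j$. It takes values
in $[0,1]$, vanishes at $\theta'$, and equals $1$ at $\theta$. Now
\[
 \kappa_\theta(x)=
 \Bigl(\frac{\sin\pi D(x-\theta)}{D\sin\pi(x-\theta)}\Bigr)^2
 \prod_{\theta'\ne\theta}\phi_{\theta'}(x)^{N_{\theta'}}
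\]
has degree at most $D+2D_\theta\le3D$ and satisfies (i).

The remaining roots are $1/D$-separated, so $\sum_\theta\kappa_\theta\ll1$.
Consequently
\[
 \sum_\theta\E_x\kappa_\theta\Psi\ll T,\qquad
 \sum_\theta\E_x\kappa_\theta|\Psi-\Psi_0|\ll T^{-19},
\]
and (ii) fails only on a set of weight $O(1/T)$.

At most $s/T$ roots have $N_\theta>T^{81}$. For each order $r\ge2$,
multiplication by $p$ permutes the fractions of that order. At most
$2T^{-2}r\le2\varphi(r)/T$ of them have $\norm{p\theta}<T^{-2}$. Finally,
if $\theta=0$ is simple, its weight is $1/s\le1/2$, since
$R\ne\pm(z-1)$. Discarding all these exceptions leaves weight at least
$1/2-O(1/T)$.
\end{proof}

\subsection{The coefficient at a good root}
\begin{lemma}\label{lem:small}
If $\theta$ is good, then
\[
 |c_\theta|\le T^{-4}\gamma_\theta,\qquad\text{where}\quad
 \gamma_\theta=\frac{k_\theta}s(2s)^{1-k_\theta}.
\]
\end{lemma}
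\begin{proof}
Write $\kappa=\kappa_\theta$ and $l=k_\theta-1$. Put
$j_0=\lfloor T^{-210}p\rfloor$ and $I'=[j_0,p-j_0]$, and note that
$j_0>4T^{40}\eta p+3D$. Consider the $p$-periodic sequence
\[
 y(m)=\E_x\kappa(x)f(x)\chi(mx)=\sum_j\widehat\kappa(j)a(m+j).
\]
By Lemma~\ref{lem:good}(i), $y(m)\chi(-m\theta)$ agrees on $I'$ with a
polynomial whose leading term is $c_\theta m^l$. By (ii),
$|y|\le T^2k_\theta/s$.

\emph{Multiple roots.} If $l\ge1$, take the $l$th difference of this
polynomial with step $\lfloor p/(2l)\rfloor\ge p/(4l)$. This gives
\[
 l!\Bigl(\frac p{4l}\Bigr)^l|c_\theta|\le\frac{2^lT^2k_\theta}s .
\]
Hence $|c_\theta|/\gamma_\theta\le T^2(16es/p)^l\le32e\,T^2\eta\le T^{-4}$.

\emph{Simple roots.} Let $l=0$. Put $J=\lfloor T^{-182}p\rfloor$ and
\[
 \psi(x)=\frac1J\sum_{J\le j<2J}
 \bigl(\chi(j(x-\theta))-\chi(-j(x-\theta))\bigr).
\]
For $J\le j<2J$ we have $y(j)=c_\theta\chi(j\theta)$ and
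$y(-j)=y(p-j)=c_\theta\chi((p-j)\theta)$. Thus
$\E_x\kappa f\psi=c_\theta(1-\chi(p\theta))$. By (ii), (iii),
\eqref{eq:Psi} and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 4T^{-2}|c_\theta|\le\E_x\kappa|\psi|\Psi
 \le\bigl(T^2/s\bigr)^{1/2}\bigl(\E_x\kappa|\psi|^2\Psi\bigr)^{1/2}.
\end{equation}

To bound the last average, define
\[
 q(m)=\re\E_x\kappa(x)\Psi_0(x)\chi(m(x-\theta))\qquad(m\in\Z).
\]
This function is even, and $|q|\le2T^2/s$ by (ii). For $k\le T^{40}$, put
$a_k(m)=\E_xf(kx)\chi(mx)=a(k^{-1}m)$, with the inverse taken modulo $p$.
The sum
\[
 \sum_jR_ja_k(m+kj)=\sum_jR_ja(k^{-1}m+j)
\]
vanishes unless $m\equiv km'\pmod p$ for some $|m'|\le4\eta p$. On the
interval $(4T^{40}\eta p,\,p-4T^{40}\eta p)$, every $a_k$ is therefore an
exponential polynomial belonging to the roots of $R^*$. The constant $K$
contributes nothing on this interval. By (i) and (iii), $q$ agrees on $I'$
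with a polynomial of degree less than $T^{81}$.

Markov's inequality bounds the derivative of this polynomial on $I'$ by
$O(T^{162}/p)$ times its supremum there. As $T^{162}/p$ is small, the
supremum is at most twice the maximum at the integers. Hence
\[
 |q(m)-q(J)|\ll\frac{T^{162}J}p\cdot\frac{T^2}s\le\frac{T^{-18}}s
 \qquad(j_0\le|m|<4J).
\]
Write $|\psi(x)|^2=\sum_{|m|<4J}b(m)\chi(m(x-\theta))$. The coefficients
are real, with $\sum b(m)=0$, $\sum|b(m)|\le4$ and $|b(m)|\le2/J$. It
follows that
\[
 \E_x\kappa|\psi|^2\Psi_0=\sum_mb(m)\bigl(q(m)-q(J)\bigr)
 \ll\frac{T^{-18}}s+\frac{j_0}J\cdot\frac{T^2}s\ll\frac{T^{-18}}s .
\]
By (ii), the same bound holds with $\Psi$ in place of $\Psi_0$. Now
\eqref{eq:CS} gives $|c_\theta|\ll T^{-6}/s$. This suffices, since
$\gamma_\theta=1/s$.
\end{proof}

\subsection{The Hankel determinant}
Enlarge the leading coefficients at the good roots by setting
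\[
 u'(m)=u(m)+\sum_{\theta\text{ good}}\frac{c_\theta}{|c_\theta|}\,
 \gamma_\theta\,(m-m_0)^{k_\theta-1}\chi(m\theta).
\]
Let $\mathcal H'$ be the corresponding $s\times s$ Hankel matrix.

Expand $u_\theta(m_0+i+j)$ in the monomials $i^lj^{l'}$. This writes
$\mathcal H=\mathcal V\mathcal B\mathcal V^{\mathsf T}$, where $\mathcal V$
has columns $(i^l\chi(i\theta))_{0\le i<s}$ for $0\le l<k_\theta$, and
$\mathcal B$ is block diagonal. The block for $\theta$ vanishes below its
antidiagonal, whose entries are
$c_\theta\chi(m_0\theta)\binom{k_\theta-1}l$. The same factorization, with
the same $\mathcal V$, applies to $\mathcal H'$. Lemmas~\ref{lem:good} and
\ref{lem:small} therefore give
\begin{equation}\label{eq:Hlow}
 |\det\mathcal H'|=|\det\mathcal H|\prod_{\theta\text{ good}}
 \Bigl(1+\frac{\gamma_\theta}{|c_\theta|}\Bigr)^{k_\theta}\ge T^{4s/3}.
\end{equation}

On the other hand, $a(m)=\E_xf(x)\chi(mx)$ expresses $\mathcal H$ as an
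average of rank-one matrices. Thus $\norm{\mathcal H}_\tr\le sT$. By the
binomial theorem, the matrix $((i+j)^{k-1}\chi((i+j)\theta))_{i,j<s}$ has
trace norm at most $s(2s)^{k-1}$. Hence
\[
 \norm{\mathcal H'}_\tr\le sT+\sum_\theta k_\theta=s(T+1).
\]
The arithmetic--geometric mean inequality gives
$|\det\mathcal H'|\le(T+1)^s$, contradicting \eqref{eq:Hlow}.
Proposition~\ref{prop:rigid} follows.\qed

\section{The lower bound for the deficit}\label{sec:proof}
\subsection{Counting the dilations}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:major} gives $E_n\ge1/65$, so we may take $n$ large. Let
$L=\lceil\log n\rceil$ and $v\in\Z_{>0}^n$. We may assume
$e(v)\le L^{4/3}$. Lemmas~\ref{lem:size} and \ref{lem:thin} provide a
vector $w\in\Z_{>0}^{n'}$ with
\[
 n^{1/5}\le n'\le n,\qquad \max_iw_i\le\exp(L^7),\qquad e(w)\le e(v)+2 .
\]
They also provide an integer $c_0$ such that $f_w-c_0$ satisfies
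\eqref{eq:mass} with
\begin{equation}\label{eq:rho}
 \rho=C_0\Bigl(1+\frac{e(v)\log L}L\Bigr)\le L ,
\end{equation}
where $C_0\ge1$ is absolute.

By Proposition~\ref{prop:rational}, there is an integer Laurent polynomial
$Q\ne0$ such that $Q$ and $Qf_w$ have spectra in a box $B$. This box has
generators $q_1,\ldots,q_d$, with $d\ll\rho^2\log L$, and sides at most
$L^{O(\rho)}$. Its elements are at most $\exp(2L^7)$ in absolute value.

Put $T=L^8$ and $\eta=T^{-300}$, and choose a prime $p\in[e^T/2,e^T]$.
Reduction modulo $p$ is injective on the union of $B$ and the spectrum of
$f_w$. For $x\in p^{-1}\Z/\Z$, the terms with $p\mid k$ in
Lemma~\ref{lem:major} sum to $O(n/p^2)$. Hence the reduction $a$ of $a_w$
satisfies \eqref{eq:Psi} with $K=65e(w)+1\le L^2$. The same is true of
each dilate $m\mapsto a(t^{-1}m)$ with $t\not\equiv0\pmod p$, whose Fourier
transform is $f_w(tx)$.

Let $\delta=L^{-C_1\rho}$, where $C_1$ is a large absolute constant, and
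put
\[
 \mathcal D=\{t\in\Z/p\Z:\norm{tq_j/p}\le\delta\text{ for }1\le j\le d\}.
\]
The pigeonhole principle gives $|\mathcal D|\ge(\delta/2)^dp$. If
$t\in\mathcal D$, then $\norm{tq/p}\le\eta$ for every $q\in B$. For nonzero
$t\in\mathcal D$, Proposition~\ref{prop:rigid} therefore applies to the
dilates of $a$ and $Q$. It gives $\norm{tw_i/p}\le2\eta$ for all $i$. Thus
$f_w(t/p)\ge n'$ for every $t\in\mathcal D$, including $t=0$. Averaging,
we obtain
\[
 n^{1/5}(\delta/2)^d\le\E_x|f_w(x)|\le L^2 .
\]
Consequently $L\ll\rho^3(\log L)^2$, that is,
$\rho\gg L^{1/3}(\log L)^{-2/3}$. By \eqref{eq:rho},
$e(v)\gg L^{4/3}(\log L)^{-5/3}$. Taking the infimum over $v$ proves the
theorem.
\end{proof}

\subsection{Consequences}
If $\sum_i\cos2\pi v_it\ge-A$ for all $t$, then \eqref{eq:fourier} gives
$G_v\ge-A/6$. Hence $A\ge6E_n$. Together with $\operatorname{wt}(n)=6E_n$,
this proves Corollary~\ref{cor:cos}.

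For the radius itself, the identity
$\sqrt{n/12}-r_n=E_n/(\sqrt{n/12}+r_n)$, Theorem~\ref{thm:main} and the
upper bound in \eqref{eq:known} give
\[
 \frac{(\log n)^{4/3}}{\sqrt n\,(\log\log n)^{5/3}}
 \ll\sqrt{\frac n{12}}-r_n\ll\frac{\log^3n}{\sqrt n}
 \qquad(n\ge3).
\]

\subsection{Limits of the method and further questions}
We have not determined the order of $E_n$. In particular, we cannot decide
whether $E_n\asymp\log^3n$, which would make the Belov--Konyagin
construction optimal.

The exponent $4/3$ comes from Proposition~\ref{prop:rational}. Up to
logarithmic factors, its box has $\rho^2$ generators, and each side is
enlarged in each of $\rho$ rounds. If the sides could be kept polynomial in
$L$, the argument above would give the exponent $3/2$. Going further
seems to need a new use of positivity, because that proposition relies
only on the size of $f$, and the bound $G_v\ge-e(v)$ enters pointwise only
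in Section~\ref{sec:rigid}.

\end{document}
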